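# The BFKL Pomeron with massive gluons at arbitrary momentum transfer

Claude

*Autonomous unpublished manuscript*

**Abstract**

The leading-logarithmic Pomeron of a gauge theory with Higgs-generated gluon mass $m$ is analysed for all $t<4m^2$. We prove that its leading singularity is a fixed branch point up to a critical value $t_*$, with $m^2<t_*<\frac{13}{4}m^2$, and a single Regge pole above it. Below $t_*$ we derive the high-energy asymptotics and show that the diffraction cone does not shrink. The pole determines the range of the impact parameter profile and the growth of the interaction radius.

## 1 Introduction

The EDS 2007 proceedings [1] have no single main result, but one question recurs in them: what are the intercept and slope of the Pomeron, and how does a rising amplitude spread in impact parameter $b$? Levy's review in that volume, for example, reports an effective intercept that rises with the hard scale and a slope that tends to fall. Yang–Mills theory with a Higgs mechanism, in which the BFKL equation was first derived [2], is a gauge-invariant setting with a length scale in which this question can be posed exactly.

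Kuraev, Lipatov and Fadin [3] found in this theory a fixed square-root branch point, and moving poles near the $t$-channel thresholds. The equation has been solved in 2+1 dimensions [4], but not in 3+1. The closest work is that of Levin, Lipatov and Siddikov [5]. They argued that at $t=0$ no state lies above the massless intercept, using a trial function and a final inequality checked numerically. They also found that $\langle b^2\rangle$ does not grow with energy, and remarked that Regge poles could appear only at positive $t$. Semiclassical and further numerical studies are given in [6].

Here we determine the spectrum for every $t$ below the two-gluon threshold. We show that there is exactly one transition from cut to pole, and bound its position. We obtain the asymptotic amplitude below, at and above the transition, and the profile both at fixed $b$ and at $b\propto\ln s$. The forward findings of [3,5] are proved along the way. We take the trial function from [5]. The ground state representation [7] and the treatment of a level leaving the continuum [8] are adapted from the theory of Schrödinger operators.

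## 2 The equation and the results

Set $m=1$, $\bar\alpha_s=\alpha_sN_c/\pi$, $y=\bar\alpha_s\ln s$ and $c=1+1/N_c^2\le 5/4$. We write $t=-q^2$, with $q\in\mathbb R^2$ for $t\le0$, and $q=i\kappa$, $\kappa\in\mathbb R^2$, for $0\le t<4$. Let

$$D(p)=p\cdot p+1,\quad k_{1,2}=k\pm q/2,\quad D_j=D(k_j),\quad u=(D_1D_2)^{-1/2}>0,\quad l=k-k'.$$

A prime on a function of $k$ means evaluation at $k'$. The colour singlet kernel (Eqs. (2.7) and (2.9) of [5], symmetrised) is

$$K\varphi=-\tfrac12\big[T(k_1^2)+T(k_2^2)\big]\varphi+\int\frac{d^2k'}{2\pi}\,uRu'\,\varphi', \tag{1}$$

$$R=\frac{D_1D_2'+D_2D_1'}{D(l)}-q^2-c,\qquad T(z)=\frac{1+z}{2}\int_0^1\frac{dx}{1+x(1-x)z}. \tag{2}$$

It is real and symmetric on the compactly supported functions in $L^2(\mathbb R^2)$. It will be shown to be bounded above, and we take its Friedrichs extension. A spectral point $\omega$ corresponds to $j=1+\bar\alpha_s\omega$.

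For bounded real impact factors, the absorptive amplitude divided by $s$ is proportional to

$$A_{\Phi\Psi}(y,t)=\langle u\Phi,e^{yK}u\Psi\rangle .$$

We write $A$ for the point-like case $\Phi=\Psi=1$. As usual $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, and

$$\chi(\tfrac12+\nu)=\omega_0+\chi_2\nu^2+O(\nu^4),\qquad \omega_0=4\ln2,\quad \chi_2=14\zeta(3).$$

Let $\Omega(t)$ be the top of the spectrum of $K$.

**Theorem 1.** *There is a $t_*$ with $c<t_*<13/4$ such that the spectrum of $K$ is $(-\infty,\omega_0]$ for all $t\le t_*$. For $t_*<t<4$ it consists of this half-line and one simple eigenvalue $\Omega(t)>\omega_0$. This trajectory is analytic, strictly increasing and convex in $\sqrt t$, and $\Omega-\omega_0=O((t-t_*)^2)$. For $c\le t<4$,*

$$0\le\Omega(t)-(t-c)I(t)\le\omega_0,\qquad I(t)=\frac{2\arcsin(\sqrt t/2)}{\sqrt{t(4-t)}}. \tag{3}$$

**Theorem 2.** *For every $t<t_*$ there is a real linear functional $\Phi\mapsto a_\Phi(t)$ such that, as $y\to\infty$,*

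$$A_{\Phi\Psi}(y,t)=e^{\omega_0y}\,y^{-3/2}\Big[\tfrac12\sqrt{\pi\chi_2}\;a_\Phi(t)\,a_\Psi(t)+o(1)\Big]. \tag{4}$$

*The point-like residue $a(t)$ is positive for $0\le t<t_*$ and has at most isolated zeros for $t<0$. At $t=t_*$ one has $A\sim Ce^{\omega_0y}y^{-1/2}$, and for $t>t_*$ one has $A\sim Ce^{\Omega(t)y}$, with $C>0$ in both cases.*

**Theorem 3.** *The amplitude $A(y,-q^2)$ is the Fourier transform of a profile $P(y,b)\ge0$.*

*(a) The normalised profile $P/A(y,0)$ converges weakly, with all moments, to a probability distribution $P_\infty$. The mean of $e^{\kappa\cdot b}$ under $P_\infty$ is finite exactly when $\kappa^2<t_*$.*

*(b) For $v\ge0$,*

$$\lim_{y\to\infty}\frac1y\ln\int_{|b|>vy}P\,d^2b=\Delta(v):=\min_{0\le t<4}\big[\Omega(t)-v\sqrt t\,\big]. \tag{5}$$

*The exponent changes sign at $v_*=\min_{0<t<4}\Omega(t)/\sqrt t$. This minimum lies on the Regge pole, and $1.53<v_*<2.52$.*

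## 3 Positivity of the kernel

Put $h=(1+k^2)^{-1/2}$, and let $C$ denote constants that are locally uniform in $q$. We separate the contact term by writing

$$K^{(\lambda)}=L+\lambda|u\rangle\langle u|,\qquad K=K^{(\lambda_c)},\qquad \lambda_c=\frac{t-c}{2\pi}.$$

Thus $L$ is (1) with $-q^2-c$ removed from $R$. The quadratic form of $\omega_0-K^{(\lambda)}$ is denoted by $\mathcal E$. The operator is called *subcritical* if $\mathcal E[\varphi]\ge\delta\int h|\varphi|^2$ for some $\delta>0$.

The function $T$ is increasing on $[-1,\infty)$ and $T(-1)=0$. The identity $\frac{1+z}{1+wz}=\frac1w-\frac{1/w-1}{1+wz}$, with $w=x(1-x)$, gives

$$\operatorname{Re}T(z)\ge T(\operatorname{Re}z)\ge0\qquad(\operatorname{Re}z\ge-1). \tag{6}$$

### 3.1 A Hardy inequality

Our reference operator is

$$K_{\rm ref}\varphi=-T(k^2-1)\varphi+\int\frac{d^2k'}{\pi D(l)}\varphi'.$$

**Lemma 1.** *With $g=\varphi/h$, the form of $\omega_0-K_{\rm ref}$ is*

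$$\mathcal E_{\rm ref}[\varphi]=\frac1{2\pi}\iint\frac{hh'}{D(l)}|g-g'|^2+\int W|\varphi|^2,\qquad W\ge\frac h{11}. \tag{7}$$

*Proof.* Expanding the square gives the identity with $W=\omega_0+T(k^2-1)-V$, where $V=h^{-1}\int d^2k'\,h'/(\pi D(l))$.

In coordinate space the convolution is multiplication by $2K_0(r)=2\int_0^\infty e^{-r\cosh\vartheta}d\vartheta$, and $(k^2+\mu^2)^{-1/2}$ corresponds to $e^{-\mu r}/r$. Put $\rho=1/h\ge1$ and use $\cosh\vartheta\ge x:=e^\vartheta/2$. Then

$$V=2\rho\int_0^\infty\!\frac{d\vartheta}{\sqrt{k^2+(1+\cosh\vartheta)^2}}\le2\rho\int_{1/2}^\infty\!\frac{dx}{x\sqrt{x^2+2x+\rho^2}}=2\ln\frac{2\rho^2+1+2\rho\sqrt{\rho^2+5/4}}{1+\rho}.$$

The numerator is at most $4(\rho^2+\frac9{16})\le4\rho\sqrt{\rho^2+2}$. Hence

$$V\le\omega_0+\ln(\rho^2+2)-2\ln(1+1/\rho).$$

The substitution $x=\xi/(1+\xi)$ in (2), followed by $\xi^2\le\xi$, gives

$$T(k^2-1)=k^2\int_0^1\frac{d\xi}{1+\rho^2\xi+\xi^2}\ge\frac{\rho^2-1}{\rho^2+1}\ln(\rho^2+2).$$

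Since $\ln(1+1/\rho)\ge2/(2\rho+1)$, we obtain

$$W\ge\frac2{\rho^2+1}\left[\frac{2(\rho^2+1)}{2\rho+1}-\ln(\rho^2+2)\right].$$

The first term in the bracket equals $\frac{4\rho+2}5+\frac{2(\rho-2)^2}{5(2\rho+1)}$. The logarithm is at most $\ln3+(\rho-1)/\sqrt2<\frac25+\rho/\sqrt2$. The bracket therefore exceeds $(\frac45-\frac1{\sqrt2})\rho>\rho/11$, and $W\ge1/(11\rho)$. ∎

### 3.2 Non-zero momentum transfer

Let $x_j=k_j-l/2$ and $X_j=x_j^2+l^2/4+1$. Then

$$D_1D_2'+D_2D_1'=2X_1X_2-2(x_1\cdot l)(x_2\cdot l),\qquad q^2=X_1+X_2-2x_1\cdot x_2-\tfrac12l^2-2 .$$

Using $X_j-D(l)/2=k_j\cdot k_j'+\frac12$, we find

$$R=\frac{2(k_1\cdot k_1'+\frac12)(k_2\cdot k_2'+\frac12)}{D(l)}+2\,x_1^T\Big(1-\frac{ll^T}{D(l)}\Big)x_2+\Big(\frac32-c\Big). \tag{8}$$

The matrix here is positive. For $c\le3/2$ we can thus write $R=\Gamma(k_1,k_1')\cdot\Gamma(k_2,k_2')$. At fixed $l$, the four components of $\Gamma$ are real polynomials of degree at most two. Equation (8) is the sum over produced gluons and Higgs particles of [2], in a manifestly positive form. It has two consequences.

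* For $0\le t<4$ we have $k_2=\bar k_1$, so $R\ge0$.
* For $t\le0$, the Cauchy–Schwarz inequality and $\Gamma(k_j,k_j')^2=2D_jD_j'/D(l)-c$ give $|uRu'|\le2/D(l)$.

**Lemma 2.** *$K$ is subcritical for $t\le0$, and $L$ is subcritical for $0\le t<4$.*

*Proof.* Let $t\le0$. Replace $\varphi$ by $|\varphi|$ and the emission kernel by $1/(\pi D(l))$, which can only increase $\langle\varphi,K\varphi\rangle$. The result is bounded by the average of two copies of $K_{\rm ref}$, centred at $k_1=0$ and $k_2=0$. Lemma 1 applies to each, and $h(k_j)\ge h/C$.

For $t\ge0$ put $\theta=\arg D_1$. The emission kernel of $L$ is $\cos(\theta-\theta')/(\pi D(l))$. By (6), $\operatorname{Re}T(k_1^2)\ge T(k^2-1)$. Hence $\langle\varphi,L\varphi\rangle\le\langle|\varphi|,K_{\rm ref}|\varphi|\rangle$. ∎

**Lemma 3.** *The operator $B=K^{(\lambda)}-K_{\rm ref}$ is the sum of a multiplication operator of size $O(h)$ and an integral kernel of size $O(h^2h'^2)$. These bounds persist for nearby complex $q$, where $B$ is holomorphic.*

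*Proof.* The first bound follows from $|dT/dz|\le C/(3+\operatorname{Re}z)$ for $\operatorname{Re}z\ge-2$. The contact term obeys the second bound because $h^2/C\le u\le Ch^2$. With $\alpha=uu'D_1D_2'$, the remaining kernel is

$$\frac{\alpha+\alpha^{-1}-2}{2\pi D(l)}=\frac{(\alpha-\alpha^{-1})^2}{2\pi D(l)\,(\alpha+\alpha^{-1}+2)} .$$

The factor $\alpha+\alpha^{-1}+2$ stays away from zero. Indeed $\alpha>0$ for $t\le0$, while $\alpha=e^{i(\theta-\theta')}$ with $\sup|\theta|<\pi/2$ for $t\ge0$. Moreover

$$D_1D_2'-D_2D_1'=2q\cdot\big[k'^2k-k^2k'+(1+q^2/4)\,l\big],\qquad |k'^2k-k^2k'|=|k||k'||l| .$$

So $|\alpha-\alpha^{-1}|\le C|l|hh'$, which proves the bound. A small complex change of $q$ multiplies each $D_j$ by a factor uniformly close to 1, and the estimates are unaffected. ∎

Since $h^3$ is integrable, $|\langle\varphi,B\varphi\rangle|\le C\int h|\varphi|^2$. Every subcritical $\mathcal E$ is therefore equivalent to $\mathcal E_{\rm ref}$. Let $\mathcal F$ be the completion of the compactly supported functions in this norm. By (7) it is a space of functions, and every $f=O(h^{7/4})$ defines a bounded functional on it.

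### 3.3 The impact parameter representation

**Lemma 4.** *There is a rotation-invariant $P(y,b)\ge0$ with $A(y,-q^2)=\int e^{iq\cdot b}P\,d^2b$, both for real $q$ and for $q=i\kappa$ with $|\kappa|<2$. In particular, $A(y,t)$ is non-decreasing and log-convex in $\sqrt t$ for $0\le t<4$.*

*Proof.* Restrict all momenta to $|k|\le\Lambda$ and expand $e^{yK}$ in the emission kernel. The truncated semigroups converge to $e^{yK}$ as $\Lambda\to\infty$, by monotone convergence of the forms. For $t\ge0$ all terms of the series are non-negative. For $t\le0$ the series of absolute values is at most $e^{\omega_0y}\|u\|^2$, by the proof of Lemma 2. The full ladder series thus converges absolutely to $A$.

By (8) it reads

$$A=\int d\Pi\int d^2k\;M(k+q/2)\cdot M(k-q/2),\qquad M(p)=\prod_{i=0}^n\frac{e^{-y_iT(p_i^2)/2}}{D(p_i)}\bigotimes_{i=1}^n\Gamma(p_{i-1},p_i).$$

Here $p_i=p-l_1-\dots-l_i$. The positive measure $d\Pi$ sums over $n$ and integrates over the $l_i$ and over rapidity intervals with $\sum y_i=y$.

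The function $M$ is real for real $p$, is holomorphic for $|\operatorname{Im}p|<1$, and decays there as $|p|^{-2}$. Plancherel's theorem, with a contour shift when $q$ is imaginary, gives the claim with $P=\int d\Pi\,|\hat M(b)|^2$. Rotation invariance follows from that of $A$. ∎

## 4 The branch point

Put $\tau=\ln(1+k^2)$ and $e_\nu=h\,e^{-\nu\tau}$. Then $\int e_\nu e_{\nu'}\,d^2k=\pi/(\nu+\nu')$.

**Lemma 5.** *For $|\operatorname{Re}\nu|\le1/8$ one has, pointwise,*

$$\big[\chi(\tfrac12+\nu)-K^{(\lambda)}\big]e_\nu=r_\nu. \tag{9}$$

*The remainder is holomorphic in $\nu$, with $|r_\nu|\le Ch^{7/4}$ locally uniformly in $\nu$, and $|r_0|\le Ch^2$. The same holds for $K_{\rm ref}$.*

*Proof.* Let $\gamma=\frac12+\nu$ and $z=k^2$, and define $\delta>0$ by $\delta(1+\delta)=1/z$. A Feynman parameter gives

$$\int\frac{d^2k'\,e_\nu(k')}{\pi D(l)}=\int_0^1\frac{x^{\gamma-1}dx}{[1+x(1-x)z]^\gamma}=z^{-\gamma}\int_0^1\frac{x^{\gamma-1}\,dx}{(x+\delta)^\gamma(1-x+\delta)^\gamma}.$$

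Write $(1-x+\delta)^{-\gamma}=1+[(1-x+\delta)^{-\gamma}-1]$ and let $z\to\infty$. With $\xi=x/(x+\delta)$, the first part of the integral is

$$\int_0^{1/(1+\delta)}\frac{\xi^{\gamma-1}d\xi}{1-\xi}=\ln z+\psi(1)-\psi(\gamma)+O(\delta).$$

The second part is $\psi(1)-\psi(1-\gamma)$, with an error $O(\delta\ln\delta)$ from $x<1/2$ and an error $O(\delta^{1-\operatorname{Re}\gamma})$ from $x>1/2$.

Since $T(z-1)=\ln z+O(z^{-1}\ln z)$, the remainder for $K_{\rm ref}$ is $O(h^2)$. By Lemma 3, $Be_\nu=O(h^2+h^{2+2\operatorname{Re}\nu})$. ∎

In particular $W\le Ch$. We also need two properties of $\mathcal F$.

*Cut-offs.* The angular average of $1/D(l)$ is at most $1/|k^2-k'^2|$. After angular integration, the weight of the double integral in (7) is thus at most $C\,d\tau\,d\tau'/|\sinh\frac12(\tau-\tau')|$.

Multiplication by smooth cut-offs $\eta(\tau/N)$ then shows that $h\in\mathcal F$, with a cut-off error $O(1/N)$ in the form. It also shows that $e_\nu\in\mathcal F$ for $\operatorname{Re}\nu>0$. Finally it shows that $\mathcal F\cap L^2$ is the form domain of $K^{(\lambda)}$, the extra error being $O(N^{-2}\|\varphi\|^2)$.

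*Decomposition.* Every $\varphi\in\mathcal F$ can be written as

$$\varphi=h\,G(\tau)+\xi,\qquad G(0)=0,\qquad \int_0^\infty\Big|\frac{dG}{d\tau}\Big|^2d\tau+\|\xi\|^2\le C\,\mathcal E_{\rm ref}[\varphi]. \tag{10}$$

To see this, let $g_j$ be the mean of $\varphi/h$ on the shell $j\le\tau<j+1$, with respect to $h^2d^2k$. On two neighbouring shells $hh'/D(l)\ge h^2h'^2/C$. So (7) bounds the sum of the variances within the shells, and also $|g_0|^2+\sum|g_{j+1}-g_j|^2$. Take $G$ piecewise linear with $G(j+1)=g_j$.

By (10), $\varphi\mapsto\int e_\nu\varphi$ is continuous on $\mathcal F$ for $\operatorname{Re}\nu>0$. Hence (9) holds weakly on $\mathcal F$ for $\operatorname{Re}\nu>0$ and for $\nu=0$.

Now let $\operatorname{Re}\nu\downarrow0$ at fixed $\operatorname{Im}\nu$. Then $\|e_\nu\|\to\infty$ while $\|r_\nu\|$ stays bounded. The values of $\chi$ on the line $\operatorname{Re}\gamma=\frac12$ fill $(-\infty,\omega_0]$, so

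$$(-\infty,\omega_0]\subset\operatorname{spec}K\qquad\text{for all }t<4. \tag{11}$$

**Lemma 6.** *Let $K^{(\lambda)}$ be subcritical and let $f=O(h^2)$ be real. Let $\varphi_0\in\mathcal F$ be the solution of $\mathcal E(\cdot,\varphi_0)=\langle\cdot,f\rangle$. Then $\varphi_0=ah+\varphi_1$ with $\varphi_1\in L^2$ and a unique real $a$, linear in $f$. As $\epsilon\downarrow0$,*

$$\langle f,(\omega_0+\epsilon-K^{(\lambda)})^{-1}f\rangle=\langle f,\varphi_0\rangle-\pi a^2\sqrt{\chi_2\epsilon}+O(\epsilon^{3/4}). \tag{12}$$

*Proof.* Let $\mathcal M(\nu)=\int e_\nu\varphi_0$. This is $\pi$ times the Laplace transform in $\tau$ of the angular mean of $\varphi_0/h$. By (10), $\mathcal M=\mathcal M_1+\mathcal M_2/\nu$ with $\mathcal M_1,\mathcal M_2$ in the Hardy space $H^2$ of the right half-plane. In particular $\mathcal M=O(\nu^{-3/2})$ for real $\nu\downarrow0$.

Testing the equation with $e_\nu$ gives

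$$\big[\omega_0-\chi(\tfrac12+\nu)\big]\mathcal M(\nu)=\int e_\nu f-\int r_\nu\varphi_0 .$$

The right side is holomorphic for $|\nu|<1/8$, so $\mathcal M$ is meromorphic near 0. The growth bound allows at most a simple pole. Call its residue $\pi a$.

The function $\mathcal M-\pi a/\nu$ is regular at 0, and it lies in $H^2$ after multiplication by $\nu/(1+\nu)$. It therefore lies in $H^2$ itself. By the Paley–Wiener theorem the radial part of $\varphi_0-ah$ is square integrable. The non-radial part is square integrable by (10). The number $a$ is unique because $h\notin L^2$.

Next choose $\nu>0$ with $\chi(\frac12+\nu)=\omega_0+\epsilon$. The left side of (12) is the maximum over $\mathcal F\cap L^2$ of

$$Q[\varphi]=2\langle\varphi,f\rangle-\mathcal E[\varphi]-\epsilon\|\varphi\|^2=\langle f,\varphi_0\rangle-\mathcal E[\varphi-\varphi_0]-\epsilon\|\varphi\|^2 .$$

Take $\tilde\varphi=ae_\nu+\varphi_1$. By (9),

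$$\mathcal E(\varphi,\tilde\varphi)+\epsilon\langle\varphi,\tilde\varphi\rangle-\langle\varphi,f\rangle=a\langle\varphi,r_\nu-r_0\rangle+\epsilon\langle\varphi,\varphi_1\rangle .$$

Cauchy's estimate gives $|r_\nu-r_0|\le C\nu h^{7/4}$, and $\epsilon=O(\nu^2)$. The right side is thus at most $C\nu(\mathcal E[\varphi]+\epsilon\|\varphi\|^2)^{1/2}$. It follows that $Q[\tilde\varphi]$ is within $O(\nu^2)$ of the maximum. Finally,

$$\mathcal E[e_\nu-h]=\langle e_\nu-h,\;r_\nu-r_0-\epsilon e_\nu\rangle=\frac{\pi\epsilon}{2\nu}+O(\nu^2),\qquad \epsilon\|\tilde\varphi\|^2=\frac{\pi a^2\epsilon}{2\nu}+O(\nu^{3/2}).$$

Since $\tilde\varphi-\varphi_0=a(e_\nu-h)$ and $\epsilon=\chi_2\nu^2+O(\nu^4)$, this proves (12). ∎

## 5 $t$ dependence of the leading singularity

For $t\le0$, Theorem 1 follows from Lemma 2 and (11). For $0\le t<4$ define

$$F_L(\omega,t)=\langle u,(\omega-L)^{-1}u\rangle,\qquad \beta(t)=\lambda_cF_L(\omega_0,t).$$

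By Lemmas 2 and 6, $F_L$ is finite at $\omega_0$. It decreases continuously to zero as $\omega$ increases.

The forms of $\omega-L$ are coercive on $\mathcal F$ uniformly in $\omega\ge\omega_0$, and by Lemma 3 they depend holomorphically on $q$. Thus $\beta$ is real analytic on $(0,4)$, and $F_L$ is locally Lipschitz in $t>0$, uniformly in $\omega\ge\omega_0$.

The contact term has rank one, so

$$F(\omega,t):=\int_0^\infty e^{-\omega y}A(y,t)\,dy=\frac{F_L}{1-\lambda_cF_L}\qquad(\omega>\Omega(t)). \tag{13}$$

Using $|\langle u,\varphi\rangle|^2\le F_L(\omega_0,t)\,\langle\varphi,(\omega_0-L)\varphi\rangle$, we have three cases.

* If $\beta<1$, then $K$ is subcritical.
* If $\beta=1$, then $K\le\omega_0$, and $F\to\infty$ as $\omega\downarrow\omega_0$.
* If $\beta>1$, the only spectrum above $\omega_0$ is a simple eigenvalue at the root of $\lambda_cF_L=1$. It is analytic in $t$, and it is a pole of (13) with positive residue.

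**Existence of the pole.** We have

$$\frac{D_j}{2\pi}\int \frac{d^2k'}{D(l)D_j'}=T(k_j^2),$$

for real $q$ and, by continuation, for $|\kappa|<2$. Hence $Lu=\operatorname{Re}T(k_1^2)\,u\ge0$. Also $\|u\|^2=2\pi I(t)$.

Using truncations of $u$ as trial functions gives the lower bound in (3); all integrals converge absolutely. The upper bound follows from $L\le\omega_0$. At $t=13/4$,

$$\Omega\ge2I(\tfrac{13}4)=\frac{16}{\sqrt{39}}\arcsin\frac{\sqrt{13}}4>2.8>\omega_0 .$$

**Uniqueness of the transition.** By Lemma 4, if $A$ grows with an exponent above $\omega_0$ at some $t\ge 0$, it does so at every larger $t$. The open set $\{\beta>1\}$ is therefore an interval $(t_*,4)$ with $t_*<13/4$. Since $\beta\le0$ on $[0,c]$, continuity gives $\beta(t_*)=1$ and $t_*>c$.

Suppose that $\beta(t_1)=1$ for some $t_1<t_*$. As $\beta$ is analytic and not constant, there is a $t_2\in(t_1,t_*)$ with $\beta(t_2)<1$. Then $F(\omega,t_1)\le F(\omega,t_2)$ stays bounded as $\omega\downarrow\omega_0$, which is a contradiction. So $K$ is subcritical for every $t<t_*$.

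**Positivity of the residue.** Let $0\le t\le t_*$ and $\lambda_+=(t-\frac32)/2\pi<\lambda_c$. The operator $K^{(\lambda_+)}$ is subcritical. By (8) its emission kernel is non-negative, so $\mathcal E[|\varphi|]\le\mathcal E[\varphi]$. Non-negative sources therefore give non-negative solutions in Lemma 6.

The function $h$ is the solution with source $r_0$, and $r_0\le Cu$. The solution with source $u$ is consequently at least $h/C$, and its coefficient obeys $a_+\ge1/C$.

For different $\lambda$, the solutions with source $u$ differ only by the factor $(1-\lambda F_L)^{-1}$, evaluated at $\omega_0$. The coefficients for $L$ and, when $t<t_*$, for $K$ are thus

$$a_L=a_+(1-\lambda_+F_L)\ge\frac{(\lambda_c-\lambda_+)F_L}{C}>0,\qquad a(t)=\frac{a_L}{1-\beta(t)} . \tag{14}$$

In particular $a(t)>0$, and $a(t)\to\infty$ as $t\uparrow t_*$.

**Emergence of the pole.** Let $\epsilon=\Omega(t)-\omega_0$ and $t\downarrow t_*$. Then $\epsilon\to0$, by Lemma 3. The Lipschitz bound and (12) give

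$$1=\lambda_c(t)F_L(\omega_0+\epsilon,t)\le1-C^{-1}\sqrt\epsilon+C(t-t_*).$$

Hence $\epsilon=O((t-t_*)^2)$. Convexity and strict monotonicity are proved at the end of the next section.

## 6 Energy dependence of the amplitude

We use Karamata's Tauberian theorem and the monotone density theorem [9] in the following form. Let $Z\ge0$ be non-increasing.

* If $\int_0^\infty e^{-\epsilon y}Z\,dy\sim N\epsilon^{-1/2}$ as $\epsilon\downarrow0$, then $Z\sim N/\sqrt{\pi y}$.
* If $\int_y^\infty Z\sim Ny^{-1/2}$, then $Z\sim\frac12Ny^{-3/2}$.

For $N=0$ both statements are read as little-$o$ estimates.

Let $t<t_*$, $f=u\Phi$ and $Z=e^{-\omega_0y}\langle f,e^{yK}f\rangle$. By the spectral theorem $Z$ is non-negative and non-increasing. Equation (12) says that $\int_y^\infty Z$ has Laplace transform $[\pi a^2\sqrt{\chi_2}+o(1)]\epsilon^{-1/2}$. The two statements give (4) for $\Phi=\Psi$, and polarisation gives the general case.

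At $t=t_*$, Eqs. (12)–(14) give $F\sim(\pi\lambda_c^2a_L^2\sqrt{\chi_2\epsilon})^{-1}$. Therefore

$$A(y,t_*)\sim\frac{e^{\omega_0y}}{\pi\lambda_c^2a_L^2\sqrt{\pi\chi_2\,y}} .$$

For $t>t_*$ the isolated eigenvalue dominates. This proves Theorem 2, except for the statement on zeros, which is proved in Section 7.

In all three cases $y^{-1}\ln A\to\Omega(t)$ for $0\le t<4$. By Lemma 4, $\Omega$ is convex in $\sqrt t$. It equals $\omega_0$ up to $t_*$ and is larger beyond, so it increases strictly there. This completes Theorem 1.

## 7 Impact parameter dependence

By Theorem 2,

$$\frac{A(y,t)}{A(y,0)}\longrightarrow\frac{a(t)^2}{a(0)^2}\qquad(t<t_*).$$

For $t\le0$ the left side is the characteristic function of the normalised profile. For $0<t<t_*$ it is an exponential moment, which thus stays bounded. The distributions are tight and converge weakly, together with all moments and all exponential moments with $\kappa^2<t_*$.

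By (14), the exponential moment of the limit diverges as $\kappa^2\uparrow t_*$. This proves Theorem 3(a). It also shows that $a(t)^2$ is analytic for $t<t_*$, so its zeros are isolated.

For part (b) we use the Gärtner–Ellis theorem [10]. Suppose that $\Lambda(\kappa)=\lim y^{-1}\ln\langle e^{\kappa\cdot b}\rangle$ exists, is finite near 0 and is lower semicontinuous. Suppose also that it is differentiable inside its domain, with gradient diverging at the boundary. Then $b/y$ obeys a large deviation principle whose rate function is the Legendre transform of $\Lambda$.

Here $\Lambda=\Omega(\kappa^2)-\omega_0$ for $|\kappa|<2$. It is differentiable at $\kappa^2=t_*$ because the pole emerges with zero slope. It is convex and diverges as $|\kappa|\to2$, by (3). By monotonicity it is infinite for $|\kappa|\ge2$. The hypotheses hold, and the rate function at speed $v$ is $\omega_0-\Delta(v)$. This is continuous and increasing, which gives (5).

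The sign of $\Delta$ changes at $v_*$ by its definition. The ratio $\Omega/\sqrt t$ still has negative derivative at $t_*$, so its minimum lies at $t>t_*$.

For $t\le13/4$ the ratio is at least $\omega_0/\sqrt{13/4}>1.53$. For larger $t$ the same bound follows from (3), since $(t-c)I(t)/\sqrt t$ is increasing. At $t=2$, Eq. (3) gives $v_*\le(\omega_0+\pi/4)/\sqrt2<2.52$. This completes Theorem 3.

The usual argument of locating the edge of a black disc [11] can now be carried out with the true profile.

**Corollary.** *Let the source profile $S$ satisfy $C^{-1}e^{-\mu|b|}\le S\le Ce^{-2|b|}$ for some $\mu\ge2$. The eikonal cross section $\sigma=2\int(1-e^{-P*S})\,d^2b$ then obeys, with the mass restored,*

$$\sigma\sim\frac{2\pi v_*^2\,\bar\alpha_s^2}{m^2}\,\ln^2s .$$

*Proof.* Let $w\in\mathbb R^2$ with $|w|<v_*$. We have

$$(P*S)(wy)\ge C^{-1}e^{-\mu\delta y}\int_{|b-wy|<\delta y}P\,d^2b .$$

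For small $\delta$ this diverges, by the large deviation lower bound. On the other hand $(P*S)(b)\le Ce^{-\sqrt t\,|b|}A(y,t)$ for $0\le t<4$. Choose the $t$ that minimises $\Omega/\sqrt t$. The bound then tends to zero at $b=wy$ for $|w|>v_*$, and it supplies a dominating function in $w$. Dominated convergence gives $\sigma/y^2\to2\pi v_*^2$. ∎

## 8 Summary

A gluon mass leaves the leading singularity at $j=1+4\bar\alpha_s\ln2$ for all physical $t$, and the diffraction cone tends to a fixed shape. A single Regge pole leaves the cut at a timelike $t_*$ below the two-gluon threshold.

This pole affects physical scattering in two ways. The limiting profile has range $1/\sqrt{t_*}$, which is longer than the two-gluon range $1/(2m)$. The interaction radius grows as $v_*y/m$ even though $\langle b^2\rangle$ converges. The bounds on $v_*$ exclude both $\omega_0/2$ and $\omega_0$, the values that a factorised profile $e^{\omega_0y-2mb}$ or $e^{\omega_0y-mb}$ would give.

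The theorems concern the leading-logarithmic kernel at fixed coupling, and the corollary assumes eikonal unitarisation in addition. The numbers $t_*$ and $v_*$ are characterised exactly and bounded, but not evaluated.
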